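\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[Generalized Euler identities at every positive admissible level]{Generalized Euler identities for $A_{1}^{(1)}$-string functions\\ and mock theta conjecture-like identities\\ at every positive admissible level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand\theta{\vartheta}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\allowdisplaybreaks

\begin{document}


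\begin{abstract}
Explicit formulas for positive admissible-level string functions of $A_1^{(1)}$ lead to Ramanujan's mock theta functions. Konenkov and Mortenson put the generalized Euler identity of Schilling and Warnaar into a polar-finite form whose coefficients $\Psi$ are Hecke-type double-sums. At levels $1/2$, $1/3$, and $2/3$ they evaluated these coefficients as mock theta functions plus one theta quotient. We evaluate them at every positive admissible level $d/p$, for every quantum number and both parities of the spin, as Appell functions plus $2p$ explicit theta quotients. For all levels $d/2$ and $d/3$ we obtain mock theta conjecture-like identities with a single quotient. We prove that identities of this shape exist at no level with $p\ge4$, whichever mock theta functions are used. For prime $p$, we show that the least number of terms from a natural class of theta quotients, with coefficients independent of the quantum number, is exactly $\lfloor p/2\rfloor$.
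\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kac and Peterson \cite{KP84} showed that the string functions of integrable highest weight representations are modular. The admissible representations of Kac and Wakimoto \cite{KW88} behave differently, already for $A_1^{(1)}$. Borozenets and Mortenson \cite{BoMo2026, BoMo2025} found Ramanujan's mock theta functions in string functions of positive fractional level, and they replaced the classical periodicity by a quasi-periodicity. Konenkov and Mortenson treated further levels and odd spin \cite{KM25, KM26b}.

\smallskip
In \cite{KM26}, Konenkov and Mortenson inserted quasi-periodicity into the generalized Euler identity of Schilling and Warnaar \cite{SW}. This produces a second family of mixed mock modular forms, the double-sum coefficients $\Psi$. They evaluated these at three levels, for every quantum number in even spin and for one quantum number in odd spin. Each answer resembles a mock theta conjecture, in that its modular part is one theta quotient. Their proofs rest on theta identities verified by computer, one level at a time.

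\smallskip
Here we evaluate the coefficients at all positive admissible levels by one short argument, and we determine how far the single-quotient phenomenon extends.

\subsection{On string functions for $A_1^{(1)}$}
Throughout, $p\ge2$ and $d\ge1$ are coprime integers and $p':=2p+d$, so the level is $N=p'/p-2=d/p$. Our $d$ is the $j$ of \cite{KM26}. We take $\tau$ in the upper half-plane and write $q^x:=e^{2\pi i\tau x}$. For a spin $0\le\ell\le p'-2$, the normalized string functions $\mathcal{C}^N_{m,\ell}(q)\in\Z[[q]]$ are the Fourier coefficients of the admissible character:
\begin{equation*}
\chi_\ell^N(z;q)=q^{-\frac18+\frac{p(\ell+1)^2}{4p'}}\sum_{m\in2\Z+\ell}\mathcal{C}^N_{m,\ell}(q)z^{-m/2}.
\end{equation*}
We use the standard notation $(x)_n=(x;q)_n:=\prod_{i=0}^{n-1}(1-q^ix)$ and
\begin{gather*}
j(x;q):=(x)_\infty(q/x)_\infty(q)_\infty=\sum_{n\in\Z}(-1)^nq^{\binom n2}x^n,\\
J_{a,b}:=j(q^a;q^b),\qquad \overline{J}_{a,b}:=j(-q^a;q^b),\qquad J_a:=(q^a;q^a)_\infty .
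\end{gather*}
Hecke-type double-sums and Appell functions are as in Hickerson and Mortenson \cite{HM}:
\begin{gather*}
f_{a,b,c}(x,y;q):=\Big(\sum_{r,s\ge0}-\sum_{r,s<0}\Big)(-1)^{r+s}x^ry^sq^{a\binom r2+brs+c\binom s2},\\
m(x,z;q):=\frac1{j(z;q)}\sum_{r\in\Z}\frac{(-1)^rq^{\binom r2}z^r}{1-q^{r-1}xz}.
\end{gather*}

\subsection{On Ramanujan's mock theta functions}
The mock theta conjectures, proved by Hickerson \cite{H1}, write each fifth-order mock theta function using one theta quotient and one value of the universal mock theta function $g_3$. This function and its classical Lambert series \cite{GM, Kang} are given by
\begin{equation}\label{eq:g3}
1+xg_3(x;q)=\sum_{n\ge0}\frac{q^{n^2}}{(x)_{n+1}(q/x)_n}=\frac1{J_1}\sum_{n\in\Z}\frac{(-1)^nq^{n(3n+1)/2}}{1-xq^n}.
\end{equation}
Three of the third-order functions are $f_3(q)=2-2g_3(-1;q)$, $\omega_3(q)=g_3(q;q^2)$, and $\psi_3(q)=qg_3(q;q^4)$. We also need a normalization of the universal mock theta function attached to the $M_2$-rank \cite{Gar, GM}:
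\begin{equation}\label{eq:K}
K(x;q):=\frac1{\overline{J}_{1,4}}\sum_{n\in\Z}\frac{q^{2n^2+n}}{1-xq^{2n}}.
\end{equation}
Ramanujan's second-order function is $\mu_2(q)=2K(-1;q)$.

\subsection{On a generalized Euler identity}
For $0\le\eta<p'$ with $\eta\equiv\ell\pmod 2$, Schilling and Warnaar \cite[Proposition 8.2]{SW} proved
\begin{equation*}
\sum_{L\in\Z}(-1)^Lq^{\binom L2}\mathcal{C}^N_{2L+\eta,\ell}(q)=\delta_{\ell,\eta}.
\end{equation*}
We state its polar-finite form for both parities at once. Let $\eta\in\Z$ and $1\le k\le p-1$. For $0\le a<d$ put $b=a+\eta/2$ and $y_a:=-(-1)^dq^{3\binom d2+d(a+1)}$, and define
\begin{align}
\theta_a^\eta&:=(-1)^aq^{\binom a2}j\big({-}(-1)^dq^{ap'+p\eta+pd+\binom d2};q^{dp'}\big),\label{eq:thetaDef}\\
\Psi_k^\eta&:=\sum_{a=0}^{d-1}(-1)^{a+d}q^{\binom{a+d}2}\Big(q^{(2p-k)b+pd}f_{p',p',d}\big(q^{2pb+3pd}y_a,q^{(2p-k)d}y_a;q^d\big)\label{eq:PsiDef}\\
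&\hspace{4.2cm}-q^{k(b+d)}f_{p',p',d}\big(q^{2pb+3pd}y_a,q^{kd}y_a;q^d\big)\Big).\notag
\end{align}
If $\eta=2s+\epsilon$ with $\epsilon\in\{0,1\}$, then $\Psi_k^\eta=q^{ps+k\epsilon/2}\sum_a(-1)^aq^{pa}\Psi^s_{a,p-k}(q)$ in the notation of \cite{KM26}. Up to the factor $q^{k\epsilon/2}$, these are the combinations evaluated there.

\begin{theorem}\cite[Theorems 2.1, 3.2]{KM26}\label{thm:KM}
For $\ell$ and $\eta$ as in the generalized Euler identity,
\begin{equation*}
J_1^3\delta_{\ell,\eta}=J_1^3\sum_{a=0}^{d-1}\theta_a^\eta\,\mathcal{C}^N_{2a+\eta,\ell}(q)+\sum_{k=1}^{p-1}(-1)^kq^{\binom k2-\frac{k\ell}2}\Phi^\ell_{p-k}\Psi_k^\eta,
\end{equation*}
where $\Phi_m^\ell:=j(-q^{mp'+p(\ell+1)};q^{2pp'})-q^{m(p'-\ell-1)}j(-q^{-mp'+p(\ell+1)};q^{2pp'})$.
\end{theorem}

A typical evaluation, at level $1/3$, is \cite[Corollary 2.9]{KM26}
\begin{equation*}
\Psi_1^0=\frac12J_{3,7}f_3(q^2)-\frac12\frac{J_1^2}{J_4}j(-q^3;-q^7).
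\end{equation*}
At other levels one has only the general double-sum formulas. For $d=1$, \cite[Theorem 1.4]{HM} gives $4p+2$ theta quotients. For general $d$, \cite[Corollary 4.2]{MZ} gives a triple sum of quotients for each of the $2d$ double-sums in \eqref{eq:PsiDef}.

\section{Results: On the double-sum coefficients at every positive admissible level}

Define
\begin{equation*}
\cM_k(b):=q^{kb}m\big({-}q^{(p-k)d+2pb},q^{(p+k)d};q^{2pd}\big)+q^{-kb}m\big({-}q^{(p-k)d-2pb},q^{(p+k)d};q^{2pd}\big).
\end{equation*}
Pairs of Appell functions of this kind occur in the polar part of the character \cite[Theorem 2.3]{BoMo2025}. Our first result evaluates every coefficient in Theorem \ref{thm:KM}. The number of theta quotients does not depend on $d$.

\begin{theorem}\label{thm:general}
For every level $d/p$, every $1\le k\le p-1$, and every $\eta\in\Z$, we have
\begin{align*}
\Psi_k^\eta&=\sum_{a=0}^{d-1}\theta_a^\eta\,\cM_k\Big(a+\frac\eta2\Big)\\
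&\qquad-\frac{q^{\eta/2}J_1^3}{2p\,J_{(p-k)d,2pd}}\sum_{w^{2p}=-1}\big(w^{1-k}-w^{1+k}\big)\frac{j\big((-w)^dq^{d\eta/2+pd+\binom{d+1}2};q^{dp'}\big)}{j(wq^{\eta/2};q)}.
\end{align*}
\end{theorem}

At every level, one combination of the $\Psi_k^\eta$ needs only a single quotient. For even quantum numbers this quotient is
\begin{equation*}
\Theta^{2s}:=(-1)^s(-q)^{\binom{s+1}2}\frac{J_1^2J_2}{2J_4}\,j\big((-q)^{d(s+p)+\binom{d+1}2};(-q)^{dp'}\big),
\end{equation*}
and for odd quantum numbers it is
\begin{equation*}
\Theta^{2s+1}:=\frac{J_1^3J_4}{J_2^2}\times
\begin{cases}
(-1)^{\frac{(p'+1)s}2}q^{pds^2+\frac{((d+1)s+1)^2}2}j\big(q^{2d(p'+1)(s+1)};q^{4dp'}\big),& d\text{ odd},\\[2pt]
(-1)^{\frac s2}q^{\frac{(s+1)^2}2}j\big((-1)^{\frac d2}q^{d(s+1)+\frac{dp'}2};q^{dp'}\big),& d,s\text{ even},\\[2pt]
0,& d\text{ even},\ s\text{ odd}.
\end{cases}
\end{equation*}

\begin{theorem}\label{thm:single}
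For every level $d/p$ and every $\eta\in\Z$, we have
\begin{equation*}
\sum_{\substack{1\le k<p\\ k\ \mathrm{odd}}}(-1)^{\frac{k-1}2}j\big({-}(-1)^pq^{(p+k)d};q^{2pd}\big)\Psi_k^\eta=\sum_{a=0}^{d-1}\theta_a^\eta\,\cK\Big(a+\frac\eta2\Big)-\Theta^\eta,
\end{equation*}
where
\begin{equation*}
\cK(b):=q^b\sum_{r\in\Z}\frac{(-1)^{pr}q^{dr(pr+1)}}{1+q^{2b+2dr}}.
\end{equation*}
\end{theorem}

For $p=2$ and $p=3$ the left-hand side has one term. This gives two infinite families of mock theta conjecture-like identities.

\subsection{On the admissible levels $d/2$ and the function $K(x;q)$}

\begin{corollary}\label{cor:halves}
For $p=2$, every odd $d\ge1$, and every $\eta\in\Z$, we have
\begin{equation*}
\Psi_1^\eta=\sum_{a=0}^{d-1}q^{a+\eta/2}\theta_a^\eta\,K(-q^{2a+\eta};q^d)-\frac{J_d}{J_{2d}^2}\Theta^\eta.
\end{equation*}
\end{corollary}

The case of $d=1$ and even $\eta$ is \cite[Theorem 2.4]{KM26}. The finite sums that appear there come from \eqref{eq:iterate} below.

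\subsection{On the admissible levels $d/3$ and the function $g_3(x;q)$}

\begin{corollary}\label{cor:thirds}
For $p=3$, every $d\ge1$ prime to $3$, and every $\eta\in\Z$, we have
\begin{align*}
\Psi_1^\eta&=\sum_{a=0}^{d-1}q^{a+\eta/2}\theta_a^\eta\Big(1-q^{2a+\eta}g_3(-q^{2a+\eta};q^{2d})\Big)-\frac{\Theta^\eta}{J_{2d}},\\
\Psi_2^\eta&=q^d\sum_{a=0}^{d-1}\theta_a^\eta\,g_3(-q^{2a+\eta+d};q^{2d})-q^{-6-\frac{3\eta+d}2}\,\frac{\Theta^{\eta+p'}}{J_{2d}}.
\end{align*}
\end{corollary}

The cases of $d\in\{1,2\}$ and even $\eta$ are \cite[Theorems 2.7, 2.8, 2.11--2.14]{KM26}. For a new example take level $4/3$. The relations $g_3(q/x;q)=g_3(x;q)$ and $g_3(qx;q)=-x-x^2-x^3g_3(x;q)$ give
\begin{align*}
\Psi_2^0&=q^4\overline{J}_{18,40}\,\omega_3(-q^4)+q^2\overline{J}_{12,40}\,\psi_3(-q^2)+q^5\overline{J}_{2,40}\Big(1-\frac12f_3(q^8)\Big)\\
&\qquad-q\overline{J}_{8,40}\big(1-q^2-q^2\psi_3(-q^2)\big)+\frac{q^5}2\,\frac{J_1^2J_2J_{2,40}}{J_4J_8}.
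\end{align*}

\section{Results: On the number of theta quotients}

One might hope that a better choice of mock theta functions gives a single quotient for $p\ge4$ as well. To make the question precise, define
\begin{equation*}
\cD c(b):=c(b+d)-q^{2pb+pd}c(b),\qquad \Delta_k(b):=q^{k(b+d)}-q^{(2p-k)b+pd}.
\end{equation*}
The equation $\cD c=\Delta_k$ is one component of the quasi-periodicity in \cite[Theorem 2.1]{BoMo2025} and \cite[Theorem 3.1]{KM26}. Fix $1\le k\le p-1$ and a parity $\epsilon\in\{0,1\}$. An \emph{expansion} of $\Psi_k$ is an identity
\begin{equation}\label{eq:expansion}
\Psi_k^{2s+\epsilon}=\sum_{a=0}^{d-1}\theta_a^{2s+\epsilon}\,c\Big(a+s+\frac\epsilon2\Big)-u_s\quad(s\in\Z),\qquad\text{where }\cD c=\Delta_k.
\end{equation}
We call $(u_s)$ its \emph{remainder}. The $d$ initial values of $c$ play the part of the mock theta functions, and we leave them completely arbitrary. Theorem \ref{thm:general}, the two corollaries, and the even-spin evaluations in \cite{KM26} are all expansions in this sense.

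\subsection{On remainders with a single theta function}
Fix $\tau$. A \emph{theta product of length $g$} is a sequence $(u_s)_{s\in\Z}$ such that $\sum_su_sz^s$ converges for all $z\ne0$, the sequence vanishes outside a progression $s_0+e\Z$ with $e\ge1$, and
\begin{equation}\label{eq:product}
u_{s_0+en}=C\alpha^n\beta^{\binom n2}\prod_{i=1}^gj(\gamma_i\delta_i^n;q_i)\qquad(n\in\Z).
\end{equation}
The parameters are arbitrary non-zero complex numbers with $|q_i|<1$, and they may depend on $\tau$ in any way. In particular $C$ absorbs every factor that is independent of $s$. The remainders in Corollaries \ref{cor:halves} and \ref{cor:thirds} have length one.

\begin{theorem}\label{thm:threshold}
Fix $\tau$, a level $d/p$, an index $k$, and a parity $\epsilon$.
\begin{enumerate}
\item[(a)] There is an expansion of $\Psi_k$ whose remainder is a theta product of length at most one if and only if $p\le3$.
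\item[(b)] If the remainder of an expansion is a sum of $r$ theta products of total length $g$, then $p\le r\cdot r!\cdot2^{r+g}$. If $r=1$, then $\max(k,p-k)\le2^g$.
\end{enumerate}
\end{theorem}

\subsection{On the least number of terms}
We now let $\tau$ vary, and we allow any number of theta factors in both numerator and denominator. Put $\lambda:=2s+\epsilon+1$, so that the Weyl reflection is $\lambda\mapsto-\lambda$. A \emph{centered theta function} is a family
\begin{equation}\label{eq:centered}
T(\lambda)=\sum_{t\in\Z}\zeta_1^s\zeta_2^t(-1)^{P(s,t)}q^{A(t+D+C\lambda)^2}.
\end{equation}
Here $A>0$ and $C$ are rational, $D\in\frac12\Z$, the $\zeta_i$ are roots of unity, and $P$ is an integer-valued polynomial of degree at most two. A \emph{centered quotient} is a finite product $q^{p\lambda^2/4p'}\prod_iT_i(\lambda)^{\pm1}$ in which no factor of the denominator vanishes identically in $\tau$ for any $s$. Up to factors independent of $s$, the $2p$ quotients in Theorem \ref{thm:general} are centered (Remark \ref{rem:centered}), and so are the even-spin remainders of \cite{KM26}.

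Let $r_{\min}$ be the least $r$ for which $\Psi_k$ has an expansion with remainder
\begin{equation}\label{eq:sumCentered}
u_s=\sum_{i=1}^rc_i(\tau)u_s^{(i)},
\end{equation}
where the $u^{(i)}$ are centered quotients and the $c_i$ are arbitrary meromorphic functions. We write $\phi$ for Euler's function.

\begin{theorem}\label{thm:exact}
Let $n:=2p/\gcd(2p,k)$. For every level $d/p$, every $k$, and both parities,
\begin{equation*}
\frac{\phi(n)}4\le r_{\min}\le\Big\lfloor\frac p2\Big\rfloor,
\end{equation*}
and $r_{\min}\ge\phi(n)/2$ if $8\nmid n$. In particular, $r_{\min}=\lfloor p/2\rfloor$ whenever $p$ is prime.
\end{theorem}

\section{Concluding remarks and an overview of the paper}

The coefficients $\Psi$ differ here from the string functions themselves. The even-spin string functions of levels $1/5$ and $2/5$ satisfy single-quotient identities \cite{BoMo2025, KM25}, whereas each $\Psi_k$ at these levels needs exactly two centered quotients.

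\smallskip
Some questions remain open. We do not determine $r_{\min}$ for composite $p$. The coefficients $c_i$ in our expansion with $\lfloor p/2\rfloor$ terms are ratios of determinants, and we do not claim that they are infinite products. Finally, our lower bounds concern the two classes of remainders defined above. They do not cover non-centered quotients with $s$ in the denominator, or unrelated quotients chosen separately for each $s$.

\smallskip
Section \ref{sec:prelim} collects facts about theta functions. Section \ref{sec:evaluate} turns any solution of $\cD c=\Delta_k$ into an expansion, and proves Theorems \ref{thm:general} and \ref{thm:single} and the corollaries. Section \ref{sec:remainder} shows that the generating functions of all remainders have the same pattern of zeros on $q^{\Z}$. We deduce Theorem \ref{thm:threshold} from this pattern in Section \ref{sec:threshold}, and Theorem \ref{thm:exact} in Section \ref{sec:exact}.

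\section{Technical preliminaries}\label{sec:prelim}

For $t<0$ we use the convention $\sum_{\nu=0}^{t-1}:=-\sum_{\nu=t}^{-1}$. Series in half-integral powers of a variable are regarded as functions of its logarithm. The following classical identities are in \cite{HM}:
\begin{gather}
j(q^nx;q)=(-1)^nq^{-\binom n2}x^{-n}j(x;q),\qquad j(q/x;q)=j(x;q),\label{eq:elliptic}\\
j(x;q)j(y;q)=j(-xy;q^2)j(-qy/x;q^2)-xj(-qxy;q^2)j(-y/x;q^2).\label{eq:addition}
\end{gather}
The partial fraction expansion of $1/j(x;q)$, together with \eqref{eq:elliptic}, gives for $x\notin q^{\Z}$
\begin{equation}\label{eq:E}
E(x):=\sum_{L\in\Z}\frac{(-1)^Lq^{\binom L2}}{1-xq^L}=\frac{xJ_1^3}{j(x;q)},\qquad E(q^nx)=(-x)^nq^{\binom{n+1}2}E(x).
\end{equation}

\begin{lemma}\cite[Theorem 1.7]{H1}\label{lem:zeros}
Let $F\ne0$ be holomorphic on $\CC^*$ with $F(qz)=Cz^{-n}F(z)$. Then $F$ has exactly $n$ zeros in $|q|<|z|\le1$, counted with multiplicity.
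\end{lemma}

The next lemma is also classical.

\begin{lemma}\label{lem:monomials}
Let $A>0$, let $\kappa\in\Z$, and let $e\ge1$ be an integer. Consider the everywhere convergent series $V(x)=\sum_{\mu\in\kappa/2+\Z}v_\mu x^\mu$ with
\begin{equation*}
V(q^{2A}x)=\pm q^{-Ae}x^{-e}V(x),\qquad V(1/x)=\pm V(x),
\end{equation*}
where both signs are prescribed. This space has a basis of monomials of degree $e$ in the four Jacobi functions $\sum_t(\pm1)^tq^{A(t+D)^2}x^{t+D}$, $D\in\{0,\frac12\}$. The same monomials serve for all $\tau$.
\end{lemma}

\begin{proof}
Each Jacobi function has a simple zero at one of the four points $\pm1,\pm q^A$ of $\CC^*/q^{2A\Z}$ and no other zero. The parity of the order of $V$ at each of these points is determined by $\kappa$, $e$, and the signs. Let $\Pi$ be the product of the Jacobi functions that vanish at the points of odd order.

For $V\ne0$, the divisor of $V/\Pi$ is invariant under $x\mapsto1/x$ and is even at the four fixed points. It is therefore pulled back from the projective line by the double cover $\theta_1^2/\theta_2^2$, where $\theta_1,\theta_2$ are two of the Jacobi functions. So $V$ has the same zeros as $\Pi\cdot P(\theta_1^2,\theta_2^2)$ for a homogeneous polynomial $P$, and the total degree is $e$ by Lemma \ref{lem:zeros}. The square of the ratio is an elliptic function without zeros, so the ratio is constant. All monomials $\Pi\,\theta_1^{2i}\theta_2^{2l}$ of degree $e$ transform alike, hence like $V$, and they form the required basis.
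\end{proof}

\begin{lemma}\label{lem:diamond}
Let $Q$ be a positive definite rational quadratic form on $\Z^m$, and let $M\ge1$. There is a multiple $M'$ of $M$ such that, for every function $\psi$ on $(\Z/M\Z)^m$ and every $h$ prime to $M'$,
\begin{equation*}
\sum_{x\in\Z^m}\psi(x)q^{Q(x)}\equiv0\quad\Longleftrightarrow\quad\sum_{x\in\Z^m}\psi(hx)q^{Q(x)}\equiv0.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\theta_y(\tau):=\sum_{x\equiv y\ (M)}q^{Q(x)}$. The transformation law \cite[Proposition 2.1]{Sh} provides a multiple $M'$ of $M$ with the following property. If $\gamma\in\mathrm{SL}_2(\Z)$ is congruent to $\operatorname{diag}(h,h^{-1})$ modulo $M'$, then $\theta_y(\gamma\tau)$ equals $\theta_{hy}(\tau)$ times a non-zero factor independent of $y$. Such a $\gamma$ exists for every $h$ prime to $M'$, and it takes the second series to a non-zero multiple of the first.
\end{proof}

\section{Evaluating the double-sum coefficients}\label{sec:evaluate}

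We first state two propositions. We then derive the theorems and corollaries from them, and we prove the propositions last. For a function $c$ on $\eta/2+\Z$ put
\begin{equation*}
\cE c(\eta):=\sum_{L\in\Z}(-1)^Lq^{\binom L2}c\Big(L+\frac\eta2\Big).
\end{equation*}

\begin{proposition}\label{prop:transfer}
Suppose that $\cD c=\sum_{k=1}^{p-1}\gamma_k\Delta_k$ on $\eta/2+\Z$, with $\gamma_k$ independent of $b$. Then $\cE c(\eta)$ converges absolutely, and
\begin{equation*}
\sum_{k=1}^{p-1}\gamma_k\Psi_k^\eta=\sum_{a=0}^{d-1}\theta_a^\eta\,c\Big(a+\frac\eta2\Big)-\cE c(\eta).
\end{equation*}
\end{proposition}

For $W=\pm1$, $1\le k\le p$, and $b\in\frac12\Z$, define
\begin{gather*}
\rho_k^W(X):=\frac{X^k-WX^{2p-k}}{1-WX^{2p}},\qquad \Lambda_k^W(b):=\sum_{r\in\Z}W^rq^{pdr^2}\rho_k^W(q^{b+dr}),\\
G_k^W:=\sum_{r\in\Z}W^rq^{pdr^2+kdr}=j\big({-}Wq^{(p+k)d};q^{2pd}\big).
\end{gather*}
The rational function $\rho_k^W$ is regular at $0$, $1$, and $\infty$, and its poles lie on the unit circle. It is thus bounded on the half-integral powers of $q$. So is $1/(1-wX)$ for a root of unity $w\ne1$. This justifies the interchanges of summation below.

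\begin{proposition}\label{prop:lambert}
We have $\cD\Lambda_k^W=G_k^W\Delta_k$.
\end{proposition}

\subsection{Proofs of the theorems and corollaries}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $W=-1$, so that $G_k^-=J_{(p-k)d,2pd}\ne0$. With $X=q^{b+dr}$, the definition of the Appell function gives
\begin{equation*}
q^{kb}m\big({-}q^{(p-k)d+2pb},q^{(p+k)d};q^{2pd}\big)=\frac1{G_k^-}\sum_r(-1)^rq^{pdr^2}\frac{X^k}{1+X^{2p}}.
\end{equation*}
Replacing $(b,r)$ by $(-b,-r)$ and adding shows that $\cM_k=\Lambda_k^-/G_k^-$. Hence $\cD\cM_k=\Delta_k$, and by Proposition \ref{prop:transfer} it remains to compute $\cE\cM_k$.

As in \cite[Section 3]{HM}, we use partial fractions over roots of unity. Comparing power series in $X$ gives
\begin{equation*}
\rho_k^-(X)=\frac1{2p}\sum_{w^{2p}=-1}\frac{w^{-k}-w^k}{1-wX}.
\end{equation*}
Therefore
\begin{equation}\label{eq:EM}
\cE\cM_k(\eta)=\frac1{2pG_k^-}\sum_{w^{2p}=-1}(w^{-k}-w^k)\sum_r(-1)^rq^{pdr^2}E\big(wq^{\eta/2+dr}\big).
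\end{equation}
Put $x=wq^{\eta/2}$. By \eqref{eq:E}, the inner sum equals
\begin{equation*}
E(x)\sum_r(-1)^r(-x)^{dr}q^{pdr^2+\binom{dr+1}2}=\frac{xJ_1^3}{j(x;q)}\,j\big((-x)^dq^{pd+\binom{d+1}2};q^{dp'}\big),
\end{equation*}
because
\begin{equation}\label{eq:exponent}
pdr^2+\binom{dr+1}2=dp'\binom r2+\Big(pd+\binom{d+1}2\Big)r.
\end{equation}
This proves the theorem.
\end{proof}

\begin{remark}\label{rem:centered}
Let $\eta=2s+\epsilon$. By \eqref{eq:E}, the inner sum in \eqref{eq:EM} is a factor independent of $s$ times $\sum_r(-1)^r(-w)^{s+dr}q^{pdr^2+(\lambda/2+dr)^2/2}$. The exponent equals $\frac{p\lambda^2}{4p'}+\frac{dp'}2\big(r+\frac\lambda{2p'}\big)^2$, so this is a centered quotient.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Take $W=(-1)^p$. In the identity
\begin{equation*}
(1-WX^{2p})\frac X{1+X^2}=\sum_{l=0}^{p-1}(-1)^lX^{2l+1}
\end{equation*}
we pair $l$ with $p-1-l$. This gives
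\begin{equation*}
\cK=\sum_{k<p,\ k\text{ odd}}(-1)^{\frac{k-1}2}\Lambda_k^W+\begin{cases}0,&p\text{ even},\\ \frac12(-1)^{\frac{p-1}2}\Lambda_p^-,&p\text{ odd}.\end{cases}
\end{equation*}
Since $G_p^-=0$, the two propositions reduce the theorem to $\cE\cK(\eta)=\Theta^\eta$.

From $\frac X{1+X^2}=\frac1{2i}\big(\frac1{1-iX}-\frac1{1+iX}\big)$ we get
\begin{equation}\label{eq:EK}
\cE\cK(\eta)=\sum_r(-1)^{pr}q^{pdr^2}S\Big(\frac\eta2+dr\Big),\qquad S(y):=\frac{E(iq^y)-E(-iq^y)}{2i}.
\end{equation}
The product formula gives $j(\pm i;q)=(1\mp i)J_1J_4/J_2$ and $j(\pm iq^{1/2};q)=J_2^2/J_4$. So for $n\in\Z$, \eqref{eq:E} yields
\begin{align*}
S(n)&=\frac{J_1^2J_2}{2J_4}q^{\binom{n+1}2}\Big(\frac{(-i)^n}{1-i}+\frac{i^n}{1+i}\Big)=\frac{J_1^2J_2}{2J_4}(-1)^n(-q)^{\binom{n+1}2},\\
S\Big(n+\frac12\Big)&=\frac{J_1^3J_4}{J_2^2}\,q^{(n+1)^2/2}\cos\frac{\pi n}2.
\end{align*}
We insert these into \eqref{eq:EK} with $n=s+dr$.

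Let $\eta=2s$. We have $q^{pdr^2}=(-1)^{pdr}(-q)^{pdr^2}$, and $p+d+pd$ is odd because $p$ and $d$ are coprime. Hence
\begin{equation*}
\cE\cK(2s)=(-1)^s(-q)^{\binom{s+1}2}\frac{J_1^2J_2}{2J_4}\sum_r(-1)^r(-q)^{pdr^2+\binom{dr+1}2+sdr},
\end{equation*}
which is $\Theta^{2s}$ by \eqref{eq:exponent}.

Let $\eta=2s+1$. Only even $n$ contribute, and we omit the factor $J_1^3J_4/J_2^2$. If $d$ is odd, then $r=2t+s$, and the sum is
\begin{equation*}
(-1)^{(p'+1)s/2}q^{pds^2+((d+1)s+1)^2/2}\sum_t(-1)^tq^{2dp't^2+2d((p'+1)s+1)t}.
\end{equation*}
If $d$ is even, then $p$ is odd. The sum vanishes for odd $s$, and for even $s$ it is
\begin{equation*}
(-1)^{s/2}q^{(s+1)^2/2}\sum_r(-1)^{r+dr/2}q^{dp'r^2/2+d(s+1)r}.
\end{equation*}
In each case we obtain $\Theta^{2s+1}$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:halves} and \ref{cor:thirds}]
For $p=2$ we have $G_1^+=\overline{J}_{d,4d}=J_{2d}^2/J_d$, and \eqref{eq:K} gives $\cK(b)=G_1^+q^bK(-q^{2b};q^d)$. For $p=3$ we have $G_1^-=J_{2d}$, and \eqref{eq:g3} gives
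\begin{equation*}
c(b):=\cK(b)/J_{2d}=q^b\big(1-q^{2b}g_3(-q^{2b};q^{2d})\big).
\end{equation*}
Theorem \ref{thm:single} now gives both formulas for $\Psi_1^\eta$.

For $p=3$ and $k=2$ we shift by half a period, in the manner of the cross-spin identity \cite[Theorem 2.2]{BoMo2025}. Put $c_1(b):=q^{-3b-d/2}c(b+d/2)$. Since $\cD c=\Delta_1$,
\begin{equation*}
\cD c_1(b)=q^{-3b-7d/2}\Delta_1(b+d/2)=q^{-2(b+d)}-q^{2(b+d)}.
\end{equation*}
Also, $\cD$ sends $q^{-2b}$ to $q^{-2(b+d)}-q^{4b+3d}$. So the function
\begin{equation*}
c^*(b):=q^{-2b}-c_1(b)=q^dg_3(-q^{2b+d};q^{2d})
\end{equation*}
satisfies $\cD c^*=\Delta_2$. The operator $\cE$ annihilates $q^{-2b}$, because $j(q^{-2};q)=0$. The substitution $L\to L+3$ then gives $\cE c^*(\eta)=q^{-6-(3\eta+d)/2}\,\cE c(\eta+p')$. We conclude by Proposition \ref{prop:transfer} and $\cE c(\eta+p')=\Theta^{\eta+p'}/J_{2d}$.
\end{proof}

\subsection{Proofs of the propositions}

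\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Put $\Delta:=\sum_k\gamma_k\Delta_k$. Divide $\cD c(b)=\Delta(b)$ by $q^{p(b+d)^2/d}$ and telescope. For all $t\in\Z$ this gives
\begin{equation}\label{eq:iterate}
c(b+dt)=q^{pdt^2+2pbt}c(b)+\sum_{\nu=0}^{t-1}q^{2p\nu(b+dt)-pd\nu^2}\Delta\big(b+d(t-1-\nu)\big).
\end{equation}
In $\cE c(\eta)$ write $L=a+dt$ with $0\le a<d$, and use \eqref{eq:iterate} with $b=a+\eta/2$. The first term contributes
\begin{equation*}
c(b)\sum_t(-1)^{a+dt}q^{\binom{a+dt}2+pdt^2+2pbt}=\theta_a^\eta\,c(b).
\end{equation*}
In the second term put $\mu=t-1-\nu$. By the summation convention, the sum over $t$ and $\nu$ becomes $\sum_{\nu,\mu\ge0}-\sum_{\nu,\mu<0}$. The sign is $(-1)^{a+d}(-1)^{d(\nu+\mu)}$, and
\begin{align*}
\binom{a+dt}2+2p\nu(b+dt)-pd\nu^2&=\binom{a+d}2+dp'\binom\nu2+dp'\nu\mu+d^2\binom\mu2\\
&\quad+\Big(3\binom d2+d(a+1)\Big)(\nu+\mu)+(2pb+3pd)\nu.
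\end{align*}
Finally,
\begin{equation*}
\Delta_k(b+d\mu)=q^{k(b+d)}q^{kd\mu}-q^{(2p-k)b+pd}q^{(2p-k)d\mu}.
\end{equation*}
Comparing with \eqref{eq:PsiDef}, we see that the second terms add up to $-\sum_k\gamma_k\Psi_k^\eta$. The theta series and the double-sums converge absolutely, hence so does $\cE c(\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lambert}]
Put $X=q^{b+d(r+1)}$ and replace $r$ by $r+1$ in the series for $\Lambda_k^W(b)$. Since $pd(r+1)^2+2pb+pd=pdr^2+2p(b+d(r+1))$, we obtain
\begin{equation*}
\cD\Lambda_k^W(b)=\sum_rW^rq^{pdr^2}(1-WX^{2p})\rho_k^W(X)=\sum_rW^rq^{pdr^2}\big(X^k-WX^{2p-k}\big).
\end{equation*}
The first half is $q^{k(b+d)}G_k^W$. After $r\to-r-1$, the second half is $-q^{(2p-k)b+pd}G_k^W$.
\end{proof}

\section{The generating function of a remainder}\label{sec:remainder}

\begin{proposition}\label{prop:remainder}
Let $(u_s)$ be the remainder of an expansion \eqref{eq:expansion}. Then $R(z):=\sum_su_sz^s$ converges on $\CC^*$ and satisfies
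\begin{equation}\label{eq:Rfunc}
R(q^{2p}z)=q^{-p(p'+1+\epsilon)}z^{-p'}R(z).
\end{equation}
For $n\in\Z$ we have
\begin{equation}\label{eq:pattern}
R(q^n)\ne0\quad\Longleftrightarrow\quad n\equiv\pm k\pmod{2p}.
\end{equation}
Conversely, every holomorphic solution of \eqref{eq:Rfunc} on $\CC^*$ that agrees with $R$ on $q^{\Z}$ is the generating function of the remainder of an expansion.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:transfer} we have $u_s=\cE c(2s+\epsilon)$. Write $c=\cM_k+h$, so that $\cD h=0$.

The function $h$ has Gaussian decay, so $H(z):=\sum_sh(s+\epsilon/2)z^s$ converges on $\CC^*$. The equation $\cD h=0$ is equivalent to $H(z)=q^{p(d+\epsilon)}z^dH(q^{2p}z)$. The contribution of $h$ to $R$ is $j(1/z;q)H(z)=j(qz;q)H(z)$. Now $j(qz;q)$ has simple zeros on $q^{\Z}$ and no others. By \eqref{eq:elliptic}, the functions that arise in this way are exactly the holomorphic solutions of \eqref{eq:Rfunc} that vanish on $q^{\Z}$. It therefore suffices to prove convergence, \eqref{eq:Rfunc}, and \eqref{eq:pattern} for $c=\cM_k$.

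In that case \eqref{eq:EM} and \eqref{eq:E} give, with $x=wq^{\epsilon/2}$,
\begin{equation*}
R(z)=\frac{j(q^{pd}z^d;q^{2pd})}{2pG_k^-}\sum_{w^{2p}=-1}(w^{-k}-w^k)E(x)j(qxz;q).
\end{equation*}
Each term satisfies \eqref{eq:Rfunc}, by \eqref{eq:elliptic} and $x^{2p}=-q^{p\epsilon}$. At $z=q^n$ we get
\begin{equation*}
R(q^n)=(-1)^{n+1}q^{-\binom{n+1}2-\frac{n\epsilon}2}J_1^3\,\frac{j(q^{(p+n)d};q^{2pd})}{2pG_k^-}\sum_{w^{2p}=-1}\big(w^{-k-n}-w^{k-n}\big).
\end{equation*}
The sum $\sum_ww^m$ is non-zero exactly when $2p\mid m$. The classes $k$, $-k$, and $p$ are distinct modulo $2p$, and the theta function in the numerator vanishes only for $n\equiv p$. This proves \eqref{eq:pattern}.
\end{proof}

\section{Remainders with a single theta function: Theorem \ref{thm:threshold}}\label{sec:threshold}

The addition formula bounds the rank of a certain matrix from above, and the long runs of zeros in \eqref{eq:pattern} bound it from below. This notion of rank goes back to Rochberg and Rubel \cite{RR}; see also Bykovskii \cite{By}.

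\begin{proposition}\label{prop:rank}
Let $U(z)$ be the generating function of a theta product of length $g$, and let $z_1,z_2\in\CC^*$. Then the matrix $\big(U(z_1q^{\mu+\nu})U(z_2q^{\mu-\nu})\big)_{\mu,\nu\in\Z}$ has rank at most $2^{g+1}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
We begin with (b). Write $R=U_1+\dots+U_r$, where $U_i$ comes from a theta product of length $g_i$. After renumbering, the sequences $(U_i(q^n))_{n\in\Z}$ with $i\le m$ form a basis of the span of all $r$ such sequences. By \eqref{eq:pattern}, $(R(q^n))_n$ is a non-trivial combination of these $m$ sequences. By linear independence we can choose $n_1,\dots,n_m$ such that
\begin{equation*}
F(n):=\det\big(U_i(q^{n+n_l})\big)_{1\le i,l\le m}
\end{equation*}
is non-zero at $n=0$.

If no $n+n_l$ is congruent to $\pm k$ modulo $2p$, then \eqref{eq:pattern} gives a relation among the rows, and $F(n)=0$. So $F$ is supported on at most $2m$ classes modulo $2p$. It therefore has $M-1$ consecutive zeros for some integer $M\ge p/m$. When $r=1$ we may take $M=2\max(k,p-k)$. We extend this run until it meets a non-zero value. This gives $n_0\in\Z$ and a sign $\sigma$ with
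\begin{equation*}
F(n_0)\ne0,\qquad F(n_0+\sigma l)=0\quad(1\le l<M).
\end{equation*}

Choose $z$ outside a countable set, so that $\Pi(n):=\prod_{i\le m}U_i(zq^n)\ne0$ for all $n$. Consider the matrix with entries $F(\mu+\nu)\Pi(\mu-\nu)$. The rows $\mu=n_0+\sigma l$ and the columns $\nu=-\sigma l'$, for $0\le l,l'<M$, form a triangular submatrix with non-zero diagonal. So the rank is at least $M$. On the other hand, expanding the determinant writes the matrix as a signed sum of $m!$ entrywise products of matrices from Proposition \ref{prop:rank}. Rank is submultiplicative under entrywise products, so
\begin{equation*}
M\le m!\prod_{i\le m}2^{g_i+1}\le r!\,2^{r+g}.
\end{equation*}
This proves both statements in (b).

For (a), existence for $p\le3$ is given by Corollaries \ref{cor:halves} and \ref{cor:thirds}. Conversely, suppose the remainder is a theta product of length at most one. Then (b) gives $\max(k,p-k)\le2$, so either $p\le3$ or $(p,k)=(4,2)$.

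Suppose $(p,k)=(4,2)$. For generic $z$, the entry $R(q^{\mu+\nu})R(zq^{\mu-\nu})$ is non-zero exactly when $\mu+\nu\equiv2\pmod4$. The matrix of these entries splits into four non-zero blocks. Its rank is at most four by Proposition \ref{prop:rank}, so each block has rank one. The minor with $\mu\in\{0,4\}$ and $\nu\in\{2,6\}$ gives, for generic $z$ and hence for all $z$,
\begin{equation*}
R(q^2)R(q^{10})\,R(zq^{-2})^2=R(q^6)^2\,R(zq^2)R(zq^{-6}).
\end{equation*}
By \eqref{eq:Rfunc}, $R(zq^2)$ and $R(zq^{-6})$ have the same zeros with multiplicity. So the divisor of $R$ is invariant under $z\mapsto q^4z$, and $R$ has an even number of zeros in $|q|^8<|z|\le1$. By Lemma \ref{lem:zeros} this number is $p'=8+d$. But $d$ is odd, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
Let $v_n$ denote the right-hand side of \eqref{eq:product}. Writing a pair of indices as $(a+b+\iota,a-b)$ with $\iota\in\{0,1\}$, we have
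\begin{equation*}
U(xy)U(x/y)=x^{2s_0}\sum_{\iota=0}^1\sum_{a,b\in\Z}v_{a+b+\iota}v_{a-b}\,x^{e(2a+\iota)}y^{e(2b+\iota)}.
\end{equation*}
Fix $\iota$. The exponent $\binom{a+b+\iota}2+\binom{a-b}2$ has no term in $ab$. By \eqref{eq:addition}, the product $j(\gamma_i\delta_i^{a+b+\iota};q_i)j(\gamma_i\delta_i^{a-b};q_i)$ is a sum of two terms, each a function of $a$ times a function of $b$. So the matrix $(v_{a+b+\iota}v_{a-b})_{a,b}$ has rank at most $2^g$.

Truncating the sums over $a$ and $b$, we see that every finite matrix $\big(U(x_\mu y_\nu)U(x_\mu/y_\nu)\big)$ is a limit of matrices of rank at most $2^{g+1}$. It thus has rank at most $2^{g+1}$. Now take $x_\mu=x_0q^\mu$ and $y_\nu=z_1q^\nu/x_0$, where $x_0^2=z_1z_2$.
\end{proof}

\section{The least number of terms: Theorem \ref{thm:exact}}\label{sec:exact}

\subsection{The upper bound}
For fixed $\tau$, let $\mathcal V$ be the space of everywhere convergent series $\widehat R(z)=\sum_su_sz^{\lambda/2}$ that satisfy
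\begin{equation}\label{eq:Rhat}
\widehat R(q^{2p}z)=q^{-pp'}z^{-p'}\widehat R(z),\qquad\widehat R(1/z)=-\widehat R(z),
\end{equation}
and that vanish at $z=q^a$ for all integers $a\not\equiv k\pmod2$. Since $\widehat R(z)=z^{(1+\epsilon)/2}R(z)$, the first relation is \eqref{eq:Rfunc}.

\begin{proposition}\label{prop:basis}
There are finitely many centered quotients whose series $\widehat R$ form a basis of $\mathcal V$ for every $\tau$.
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:exact}]
Let $\widehat R_0$ be the series of the remainder in Theorem \ref{thm:general}. The function $\cM_k$ is even, so the substitution $L\to1-L$ gives $\cE\cM_k(-\eta-2)=-\cE\cM_k(\eta)$. Together with Proposition \ref{prop:remainder}, this shows that $\widehat R_0\in\mathcal V$.

By \eqref{eq:Rhat}, every element of $\mathcal V$ vanishes at $1$ and at $q^p$. Its values on $q^{\Z}$ are therefore determined by the vector of its values at $q^a$ with $1\le a\le p-1$ and $a\equiv k\pmod2$. This vector has at most $\lfloor p/2\rfloor$ entries.

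From the basis in Proposition \ref{prop:basis}, choose a maximal subfamily $\widehat R_1,\dots,\widehat R_r$ whose vectors are linearly independent over the meromorphic functions of $\tau$. Then $r\le\lfloor p/2\rfloor$. By Cramer's rule there are meromorphic $c_i$ such that $\sum_ic_i\widehat R_i$ agrees with $\widehat R_0$ on $q^{\Z}$. By the last part of Proposition \ref{prop:remainder}, $\sum_ic_i\widehat R_i$ is the series of a remainder.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basis}]
Let $\theta(z):=\sum_{\nu\in k/2+\Z}\exp(\pi i\nu)q^{\nu^2}z^\nu$. Its zeros are simple and lie exactly at $z=q^a$ with $a\not\equiv k\pmod2$. It satisfies
\begin{equation*}
\theta(q^{2p}z)=(-1)^pq^{-p^2}z^{-p}\theta(z),\qquad\theta(1/z)=(-1)^k\theta(z).
\end{equation*}
Put $e:=p+d$ and $\kappa:=k+1+\epsilon$. Dividing by $\theta$ shows that $\mathcal V$ consists of the products
\begin{equation*}
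\theta(z)\sum_{\mu\in\kappa/2+\Z}g_\mu q^{p\mu^2/e}z^\mu,\qquad\text{where }g_{\mu+e}=(-1)^pg_\mu,\quad g_{-\mu}=(-1)^{k+1}g_\mu.
\end{equation*}
The coefficient of $z^{\lambda/2}$ in such a product is
\begin{equation*}
u_s=i^\lambda q^{\lambda^2/4}V(q^{-\lambda}),\qquad V(x):=\sum_\mu\exp(-\pi i\mu)g_\mu q^{p'\mu^2/e}x^\mu.
\end{equation*}
As $(g_\mu)$ varies, $V$ runs through the space of Lemma \ref{lem:monomials} with $A=p'$ and with the signs $(-1)^d$ and $(-1)^\epsilon$. If $V$ is a monomial from that lemma, then completing the square gives
\begin{equation*}
u_s=i^{\epsilon+1}(-1)^sq^{p\lambda^2/4p'}\prod_{l=1}^e\sum_{t\in\Z}(\pm1)^tq^{p'(t+D_l-\lambda/2p')^2},
\end{equation*}
because $\frac14-\frac e{4p'}=\frac p{4p'}$. Up to a constant, this is a centered quotient.
\end{proof}

\subsection{The lower bound}
For $h$ prime to $M$, let $\sigma_h$ be the automorphism of $\Q(\zeta_M)$ that raises a primitive $M$-th root of unity $\zeta_M$ to the $h$-th power. Call a family $(F_a)_{a\in\Z}$ \emph{covariant} if
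\begin{equation*}
F_a=\sum_{x\in\Z^m}\psi(a,x)q^{Q(x)},
\end{equation*}
where $Q$ is positive definite and rational, $\psi:(\Z/M\Z)^{1+m}\to\Q(\zeta_M)$ with $8\mid M$, and the following holds. For each $h\equiv1\pmod8$ prime to $M$ there is a constant $e_h\ne0$ with
\begin{equation}\label{eq:covariant}
\psi(ha,hx)=e_h\,\sigma_h\big(\psi(a,x)\big).
\end{equation}
We may always replace $M$ by a multiple. A product of covariant families is covariant.

\begin{proposition}\label{prop:covariant}
Let $(u_s)$ be a centered quotient. Up to a non-zero meromorphic factor independent of $a$, the family $q^{p'a^2/4p}\sum_su_sq^{a\lambda/2}$ is covariant.
\end{proposition}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:exact}]
Suppose that \eqref{eq:sumCentered} is a remainder. Let $B_i(a)$ be the covariant family attached to $u^{(i)}$, with data $\psi_i$ and $Q_i$. Put $\mathbf b(a):=(B_1(a),\dots,B_r(a))$. We work over the field of meromorphic functions of $\tau$. By \eqref{eq:pattern} there is a linear form that vanishes on $\mathbf b(a)$ exactly when $a\not\equiv\pm k\pmod{2p}$. Hence
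\begin{equation}\label{eq:notInSpan}
\mathbf b(k)\notin\operatorname{span}\{\mathbf b(a):a\not\equiv\pm k\ (\mathrm{mod}\ 2p)\}.
\end{equation}

Consider a minor $\det(B_i(a_l))$ with row set $I$ and columns $\mathbf a=(a_l)$. It is the theta series of the form $\bigoplus_{i\in I}Q_i$ with coefficient function $\psi_{\mathbf a}(x)=\det(\psi_i(a_l,x_i))$. By \eqref{eq:covariant}, $\psi_{h\mathbf a}(hx)$ is a non-zero constant times $\sigma_h(\psi_{\mathbf a}(x))$. Applying $\sigma_h$ to the coefficients of a series does not affect whether it vanishes.

There are only finitely many sets $I$. So Lemma \ref{lem:diamond} gives one modulus $M'$, which we take divisible by $8p$ and by all periods, with the following property. For $h\equiv1\pmod8$ prime to $M'$, a minor vanishes for the columns $\mathbf a$ if and only if it vanishes for the columns $h\mathbf a$. Thus the permutation $a\mapsto ha$ of $\Z/M'\Z$ preserves linear dependence and independence among the $\mathbf b(a)$, and \eqref{eq:notInSpan} holds with $hk$ in place of $k$.

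It follows that vectors $\mathbf b(hk)$ belonging to distinct pairs $\pm hk$ modulo $2p$ are linearly independent. So $r$ is at least the number of these pairs. The class of $k$ has additive order $n\ge3$ modulo $2p$. Modulo $n$, our $h$ run through all units that are congruent to $1$ modulo $\gcd(8,n)$. There are $\phi(n)/\phi(\gcd(8,n))$ such units, and $-1$ is one of them exactly when $4\nmid n$. The number of pairs is therefore $\phi(n)/2$ if $8\nmid n$, and $\phi(n)/4$ if $8\mid n$.

If $p$ is an odd prime, then $n\in\{p,2p\}$. If $p=2$, then $n=4$. In both cases $\phi(n)/2=\lfloor p/2\rfloor$, which matches the upper bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:covariant}]
We extend families indexed by $\lambda$ by zero to the integers of the other parity.

First, a centered theta function \eqref{eq:centered} is covariant. Let $M_0$ be an even integer with $M_0C\in\Z$, and take $x=M_0(t+D+C\lambda)$ as the summation variable. Then $\psi(\lambda,x)=\zeta_1^s\zeta_2^t(-1)^{P(s,t)}$ if the corresponding $s$ and $t$ are integers, and $\psi(\lambda,x)=0$ otherwise. This function is periodic modulo some multiple $M$ of $8M_0$. Multiplying $(\lambda,x)$ by $h$ replaces $(s,t)$ by
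\begin{equation*}
\Big(hs+\frac{(h-1)(1+\epsilon)}2,\ ht+(h-1)D\Big).
\end{equation*}
For $h\equiv1\pmod8$ prime to $M$, this pair is integral exactly when $(s,t)$ is, and it is then congruent to $(s,t)$ modulo $4$. The sign $(-1)^P$ depends only on $(s,t)$ modulo $4$, so \eqref{eq:covariant} holds.

Next let $T$ be a factor of the denominator. Let $Z$ be the set of classes modulo $M$ that have the parity of $\epsilon+1$, and put $m:=|Z|-1$. Then $1/T(\lambda)=T^*(\lambda)/\prod_{\lambda'\in Z}T(\lambda')$, where $T^*(\lambda):=\prod_{\lambda'\in Z\setminus\{\lambda\}}T(\lambda')$. The family $T^*$ is a theta series in $m$ variables with coefficient function
\begin{equation*}
\frac1{m!}\sum\prod_{l=1}^m\psi(\lambda_l,x_l),
\end{equation*}
summed over all orderings $(\lambda_1,\dots,\lambda_m)$ of $Z\setminus\{\lambda\}$. Multiplication by $h$ permutes $Z$, so $T^*$ is covariant.

Up to a factor independent of $s$, we thus have $u_s=q^{p\lambda^2/4p'}F_\lambda$ for a covariant family $(F_\lambda)$. Let $\psi$ now denote its coefficient function and $M$ its period. The family in the proposition becomes
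\begin{equation*}
\sum_{\lambda\in\Z}F_\lambda\,q^{(p\lambda+p'a)^2/4pp'}.
\end{equation*}
Take $y=p\lambda+p'a$ as a new summation variable. The coefficient function is $\psi((y-p'a)/p,x)$ if $p\mid y-p'a$, and zero otherwise. It is periodic modulo $pM$ in $(a,y,x)$, and it inherits \eqref{eq:covariant} from $\psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BoMo2026} N. Borozenets, E. T. Mortenson, {\em On string functions of the generalized parafermionic theories, mock theta functions, and false theta functions}, Adv. Math. {\bf 484} (2026), 110684.

\bibitem{BoMo2025} N. Borozenets, E. T. Mortenson, {\em On string functions of the generalized parafermionic theories, mock theta functions, and false theta functions, II}, arXiv:2502.03074.

\bibitem{By} V. A. Bykovskii, {\em Hyperquasipolynomials and their applications}, Funct. Anal. Appl. {\bf 50} (2016), 193--203.

\bibitem{Gar} F. G. Garvan, {\em Universal mock theta functions and two-variable Hecke--Rogers identities}, Ramanujan J. {\bf 36} (2015), 267--296.

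\bibitem{GM} B. Gordon, R. J. McIntosh, {\em A survey of classical mock theta functions}, Partitions, $q$-series, and modular forms, Dev. Math. {\bf 23}, Springer, 2012, 95--144.

\bibitem{H1} D. R. Hickerson, {\em A proof of the mock theta conjectures}, Invent. Math. {\bf 94} (1988), 639--660.

\bibitem{HM} D. R. Hickerson, E. T. Mortenson, {\em Hecke-type double sums, Appell--Lerch sums, and mock theta functions, I}, Proc. London Math. Soc. (3) {\bf 109} (2014), 382--422.

\bibitem{KP84} V. Kac, D. Peterson, {\em Infinite-dimensional Lie algebras, theta functions and modular forms}, Adv. Math. {\bf 53} (1984), 125--264.

\bibitem{KW88} V. Kac, M. Wakimoto, {\em Modular invariant representations of infinite-dimensional Lie algebras and superalgebras}, Proc. Nat. Acad. Sci. USA {\bf 85} (1988), 4956--4960.

\bibitem{Kang} S.-Y. Kang, {\em Mock Jacobi forms in basic hypergeometric series}, Compos. Math. {\bf 145} (2009), 553--565.

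\bibitem{KM25} S. Konenkov, E. T. Mortenson, {\em Two $2/5$-level mock theta conjecture-like identities}, Res. Number Theory {\bf 11} (2025), 93.

\bibitem{KM26} S. Konenkov, E. T. Mortenson, {\em New polar-finite forms of generalized Euler identities for $A_1^{(1)}$-string functions and mock theta conjecture-like identities}, arXiv:2602.02242.

\bibitem{KM26b} S. Konenkov, E. T. Mortenson, {\em On odd-spin $A_1^{(1)}$-string functions, cross-spin identities, and mock theta conjecture-like identities}, arXiv:2603.08437.

\bibitem{MZ} E. T. Mortenson, S. Zwegers, {\em The mixed mock modularity of certain duals of generalized quantum modular forms of Hikami and Lovejoy}, Adv. Math. {\bf 418} (2023), 108944.

\bibitem{RR} R. Rochberg, L. A. Rubel, {\em A functional equation}, Indiana Univ. Math. J. {\bf 41} (1992), 363--376.

\bibitem{SW} A. Schilling, S. O. Warnaar, {\em Conjugate Bailey pairs}, Contemp. Math. {\bf 297} (2002), 227--255.

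\bibitem{Sh} G. Shimura, {\em On modular forms of half integral weight}, Ann. of Math. (2) {\bf 97} (1973), 440--481.

\end{thebibliography}
\end{document}
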